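\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\dif}{d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Pa}{\mathscr{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quaternionic manifolds whose twistor lines are conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

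\section*{Abstract}
\begin{quote}
{\footnotesize We study compact quaternionic manifolds with projective twistor spaces. Without assuming any metric, contact structure or symmetry, we prove the following, in every dimension:

$\bullet$ The twistor space can be immersed in a projective space, with the twistor lines as lines or conics, if and only if the manifold is a Wolf space.

$\bullet$ If the twistor space is K\"ahler then the manifold is a quaternionic projective space or its group of quaternionic diffeomorphisms is compact.

As an application, we determine all the twistor spaces whose Picard group is generated by a very ample line bundle.}
\end{quote}

\section*{Introduction}

The \emph{twistor space} of a quaternionic manifold $M$ of dimension $4n$ is a complex manifold $Z$ of dimension $2n+1$, fibred over $M$ by rational curves, the \emph{twistor lines} \cite{Sal86}. Under this correspondence, quaternionic maps become holomorphic maps \cite{IMOP}. One would therefore like to know which compact quaternionic manifolds belong, through their twistor spaces, to projective geometry. For $n=1$ the answer is Hitchin's theorem \cite{Hit}: only $S^4$ and $\C P^2$ have K\"ahler twistor spaces. For arbitrary $n$, the known examples are the \emph{Wolf spaces} \cite{Wol}. Their twistor spaces are the adjoint varieties of the simple Lie algebras, and their twistor lines are conics.

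If $M$ has a quaternionic-K\"ahler metric of positive scalar curvature then $Z$ is a Fano contact manifold \cite{Sal82}, and LeBrun and Salamon \cite{LS} conjectured that $M$ is a Wolf space. Beauville \cite{Bea} proved this when the sections of the contact line bundle define a generically finite map. The conjecture was recently proved in full \cite{OAI}, \cite{HLW} (see also \cite{Fu}). All these arguments start from the holomorphic contact form, which the twistor space of a quaternionic manifold does not come with.

Without a metric, the closest results we know are due to Pantilie \cite{Pan}. For $Z$ Fano and $n\geq2$, he showed that $M=\Hq P^n$ if the structure group lifts to ${\rm Sp}(1)\times{\rm GL}(n,\Hq)$, and that $M={\rm Gr}_2(n+2,\C)$ if $b_2(M)\neq0$. In the remaining case, which contains all the other Wolf spaces, $Z$ has Picard number one and index $n+1$. Even when the twistor lines are conics, this case is left open by the classification of conic-connected manifolds \cite{IR}.

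In this paper, we prove that a compact quaternionic manifold is a Wolf space as soon as $Z$ admits a holomorphic immersion in a projective space for which the twistor lines have degree at most two (Theorem \ref{thm:main}). Thus the metric, the contact form and the transitive group are all consequences of this condition. The proof does not use the solution of the LeBrun--Salamon conjecture. It rests on the fact that the bundle of $1$-jets of the fundamental line bundle of $Z$ is smoothly, though not a priori holomorphically, isomorphic to an extension of $TZ$ by the trivial line bundle. The two bundles have the same Euler characteristic, and different vanishing theorems apply to them. Comparing the results produces enough vector fields to make $Z$ homogeneous.

We do not obtain the full analogue of Hitchin's theorem. If $Z$ is K\"ahler then its fundamental line bundle is ample, and our result shows that $M$ is a Wolf space exactly when this bundle is very ample. Whether this always happens is not decided here.

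The paper is organised as follows. Section \ref{section:1} introduces the fundamental line bundle and its jet bundle. In Section \ref{section:2} we study limits of quaternionic diffeomorphisms and prove a theorem of Ferrand--Obata type for all K\"ahler twistor spaces (Theorem \ref{thm:compact}). In Section \ref{section:3} we bound the higher cohomology of the jet bundle (Theorem \ref{thm:jets}). Section \ref{section:4} contains the classification and its consequences.

\section{The fundamental line bundle} \label{section:1}

We use the terminology of \cite{IMOP}; in particular, a quaternionic manifold of dimension four is an anti-self-dual conformal manifold. Quaternionic manifolds are assumed connected and are considered up to quaternionic diffeomorphisms. For a complex vector space $U$, we denote by $P(U)$ the space of its lines.

Let $M$ be a quaternionic manifold, $\dim M=4n\geq4$, and let $Q\subseteq{\rm End}(TM)$ be its structure bundle. The twistor space $Z$ is the sphere bundle of $Q$, with its integrable complex structure. We denote by $\pi:Z\to M$ the projection, by $C_x=\pi^{-1}(x)$ the twistor lines, and by $\sigma$ the antiholomorphic involution $J\mapsto-J$. We shall need the following standard facts (see \cite{Sal86}, \cite{Kod}).

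(T1) A twistor line $C$ has normal bundle $2n\,\ol(1)$. Its small deformations form a complex manifold of dimension $4n$, and the $\sigma$-invariant ones are twistor lines. The deformations passing through a given $z\in C$ cover a nonempty open set of $Z$, and their tangent lines at $z$ cover a neighbourhood of $T_zC$ in $P(T_zZ)$.

(T2) We may write $C_x=P(H)$ and its normal bundle as $E\otimes\ol(1)$. Here $H$ and $E$ are complex vector spaces of dimensions $2$ and $2n$, endowed with antilinear maps $j$ such that $j^2=-1$. The space $T_xM$ of real sections of the normal bundle consists of the linear maps $v:H\to E$ which commute with $j$. For each $h\in H\setminus\{0\}$, the map $v\mapsto v(h)$ is a bijection from $T_xM$ onto $E$.

(T3) A diffeomorphism between quaternionic manifolds is quaternionic if and only if it is covered by a holomorphic diffeomorphism between the twistor spaces \cite[Theorem 3.5]{IMOP}.

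Let $\V=\ker\dif\!\pi$ and $\N=TZ/\V$, considered as smooth complex vector bundles. At $J\in C_x$ we have $\N_J=(T_xM,J)$, whilst $\V_J$ is the orthogonal complement of $J$ in $Q_x$, with the complex structure $J'\mapsto JJ'$. Choose a Riemannian metric $g$ on $M$ for which all the elements of $Z$ are orthogonal, and put
\begin{equation} \label{e:omega}
\omega(X,Y)=g(J'X,Y)\,J'+g(J''X,Y)\,J''\;,\qquad(X,Y\in\N_J)\;,
\end{equation}
where $J'\in\V_J$ is any unit vector and $J''=JJ'$. The quaternionic identities show that $\omega$ is a nondegenerate complex bilinear $2$-form on $\N$ with values in $\V$. Its Pfaffian gives isomorphisms $\det\N=\V^n$ and $K_Z^*=\V^{n+1}$.

\begin{defn}[cf.\ \cite{Sal86}]
The \emph{fundamental line bundle} $L$ of $Z$ is $\V$, endowed with the holomorphic structure for which the isomorphism $L^{n+1}=K_Z^*$ is holomorphic.
\end{defn}

As the metrics $g$ form a convex set, $L$ does not depend on $g$, up to isomorphism. It has degree $2$ on the twistor lines, and $\dif\!\sigma$ is an antiholomorphic conjugation of $L$. The real holomorphic sections of $L$ correspond to the twistor functions of \cite{Joy}.

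\begin{exm}[\cite{Wol}; see \cite{Bea}] \label{exm:Wolf}
Let $\s$ be a complex simple Lie algebra of rank at least two, let $\theta$ be its highest root, and let $e_{\pm\theta}$, $h_\theta$ span the corresponding subalgebra $\mathfrak{sl}_2(\theta)$. The \emph{adjoint variety} $Z_\s\subseteq P(\s)$ is the orbit of $[e_\theta]$ under the adjoint group. It is simply-connected, and the compact real form of the adjoint group acts transitively on it. The nilpotent elements of $\mathfrak{sl}_2(\theta)$ define a conic in $Z_\s$. The translates of this conic under the compact form are the twistor lines of a compact symmetric space, the \emph{Wolf space} of $\s$. Here $L=\ol(1)|_{Z_\s}$.

In particular, the twistor space of $\Hq P^r$ is $P(E)$, where $E=\Hq^{r+1}$. Its twistor lines are the $j$-invariant lines, and $L=\ol(2)$. We shall use this also for $r=0$.
\end{exm}

Let $J^1L$ be the bundle of $1$-jets of holomorphic sections of $L$ and let $A=(J^1L)^*\otimes L$. We have exact sequences
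\begin{equation} \label{e:jets}
0\to T^*Z\otimes L\to J^1L\to L\to0\;,\qquad 0\to\ol\to A\to TZ\to0\;.
\end{equation}

\begin{prop} \label{prop:selfdual}
{\rm (i)} The restriction of $J^1L$ to any twistor line is $(2n+2)\,\ol(1)$.

{\rm (ii)} Let $G$ be a compact group of quaternionic diffeomorphisms of $M$. Then $G$ acts holomorphically on $L$, commuting with the conjugation, and $J^1L$ and $A$ are isomorphic as smooth complex $G$-vector bundles.
\end{prop}
\begin{proof}
On a twistor line, $J^1L$ is an extension of $J^1\ol(2)=2\,\ol(1)$ by $\N^*\otimes L=2n\,\ol(1)$. Any such extension splits, which proves (i).

For (ii), choose $g$ to be $G$-invariant. Then $\omega$ is invariant, so the natural action of $G$ on $\V=L$ is holomorphic, and $\N^*\otimes\V=\N$ equivariantly. Exact sequences of smooth $G$-vector bundles split. Hence, by \eqref{e:jets}, both $J^1L$ and $A$ are isomorphic to the direct sum of $\V$, $\N$ and the trivial line bundle.
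\end{proof}

The first assertion of the next lemma is obtained as in \cite{Hit}.

\begin{lem} \label{lem:Fano}
Suppose that $Z$ is compact and K\"ahler.

{\rm (i)} $L$ is ample. Thus $Z$ is Fano and $\Pic Z=H^2(Z,\mathbb{Z})$ is torsion free.

{\rm (ii)} For any nonzero effective divisor $D$, the divisor $D+\sigma(D)$ is ample. In particular, $D$ meets every twistor line.
\end{lem}
\begin{proof}
By the Leray--Hirsch theorem, $H^2(Z,\R)=\pi^*H^2(M,\R)\oplus\R\,c_1(L)$, and $\sigma^*$ acts on the two summands as $1$ and $-1$. If $\Omega$ is a K\"ahler form then so is $\Omega-\sigma^*\Omega$. Its class is a multiple of $c_1(L)$, which is positive by integration over a twistor line. This proves (i).

Similarly, the class $[D]-\sigma^*[D]$ of $D+\sigma(D)$ is a multiple of $c_1(L)$. The multiple is positive because the divisor is effective and nonzero. Finally, $D$ and $\sigma(D)$ have the same degree on the twistor lines.
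\end{proof}

\begin{lem} \label{lem:nowhere}
Let $F$ be a holomorphic vector bundle on $Z$ which is trivial on each twistor line. Then a nonzero holomorphic section of $F$ has no zeros.
\end{lem}
\begin{proof}
The bundle $F$ remains trivial on the small deformations of a twistor line. A section vanishing at $z$ therefore vanishes on those deformations which pass through $z$. By (T1), it vanishes on an open set.
\end{proof}

\section{Limits of quaternionic diffeomorphisms} \label{section:2}

In this section $M$ is compact and $Z$ is K\"ahler. Fix $k\geq1$ such that $L^k$ is very ample, and embed $Z$ in $P(W)$, where $W=H^0(Z,L^k)^*$. Then $\sigma$ is induced by a conjugation of $W$.

Let $H$ be as in (T2). Consider the homogeneous polynomial maps $\gamma:H\to W$ of degree $2k$ such that $\gamma(jh)=\overline{\gamma(h)}$. Let $\Pa$ consist of $0$ and of those $\gamma$ which have no zero on $H\setminus\{0\}$ and map $P(H)$ isomorphically onto a twistor line. The maps which parametrize a given twistor line form one orbit of $\R^*\times{\rm SU}(2)$. So the elements of $\Pa$ of norm one form a bundle over $M$ with compact fibres. As $M$ is compact, \emph{$\Pa$ is a closed cone}.

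\begin{defn}
Let $M'$ be $M$ or a quaternionic projective space, with twistor space $Z'$ and fundamental line bundle $L'$. A \emph{rational twistorial map} from $Z'$ to $Z$ is a nonzero $B\in H^0(Z',L'^{\,k})\otimes W$ whose restriction to each twistor line $C'$ belongs to $\Pa$. Here $(C',L'|_{C'})$ is identified with $(P(H),\ol(2))$, compatibly with the conjugations.
\end{defn}

The zero set of such a $B$ is a union of twistor lines. On its complement, $B$ defines a holomorphic map to $Z$ which sends twistor lines to twistor lines. We denote by ${\rm Im}\,B\subseteq Z$ the closure of the image of this map. For projective spaces, examples are given by the maps of \cite[Example 4.2]{IMOP}.

\begin{lem} \label{lem:blowup}
Let $B$ be a rational twistorial map from $Z'$ to $Z$ which has a zero, and let $\dim M'=4r$. Then $r\geq1$, and there exists a rational twistorial map from the twistor space of $\Hq P^{r-1}$ to $Z$ with the same image as $B$.
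\end{lem}
\begin{proof}
The section $B$ vanishes on a twistor line $C_x=P(H)$, and $r\geq1$ because $B\neq0$. Let $E\otimes\ol(1)$ be the normal bundle of $C_x$ and let $m\geq1$ be the order of vanishing of $B$ along $C_x$. The leading term of $B$ is a nonzero element of
$$S^mE^*\otimes H^0\bigl(C_x,\ol(2k-m)\bigr)\otimes W\;.$$
Thus $m\leq2k$, and the leading term is a polynomial map $b:E\times H\to W$ of bidegree $(m,2k-m)$.

For $v\in T_xM'$ put $\gamma_v(h)=b(v(h),h)$. Let $x(t)$ be a path with $x(0)=x$ and velocity $v$ at $t=0$. Identify the lines $C_{x(t)}$ with $P(H)$, smoothly in $t$. Then $B|_{C_{x(t)}}=t^m\gamma_v+O(t^{m+1})$. As $\Pa$ is a closed cone, we have
\begin{equation} \label{e:gamma}
\gamma_v\in\Pa\;,\qquad(v\in T_xM')\;.
\end{equation}

We claim that $m=2k$. By (T2), there exists $v$ with $\gamma_v\neq0$; let $C\subseteq Z$ be the twistor line parametrized by $\gamma_v$. Let $a$ be a nonzero endomorphism of $H$ commuting with $j$. Then $a$ is invertible, so $a(h_0)=c\,h_0$ for some $h_0\neq0$ and $c\neq0$. Hence
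$$\gamma_{v\circ a}(h_0)=c^m\gamma_v(h_0)\neq0\;.$$
By \eqref{e:gamma}, $\gamma_{v\circ a}$ parametrizes a twistor line. This line meets $C$, so it is equal to $C$. Now, any nonzero $h,h'\in H$ are related by $h'=a(h)$ for some such $a$. Consequently, $b(v(h'),h)$ is never zero, and it defines a holomorphic map $P(H)\times P(H)\to C$ which pulls back the hyperplane bundle to $\ol(m,2k-m)$. As $C$ is a curve, the self-intersection number $2m(2k-m)$ of this bundle is zero. The claim follows.

Thus $b$ is a polynomial map $E\to W$ of degree $2k$. The twistor lines of $P(E)$ are the lines $P(v(H))$, $v\neq0$. So, by \eqref{e:gamma}, $b$ is a rational twistorial map from $P(E)$ to $Z$.

To compare the images, fix $z\in C_x$. Let $\Gamma$ be a small deformation of $C_x$ through $z$, and let $e_\Gamma\in E$ be the normal component of a nonzero vector tangent to $\Gamma$ at $z$. The restriction $B|_\Gamma$ is a section of $\ol(2k)\otimes W$ which vanishes to order at least $2k$ at $z$. It is therefore the product of a nonzero section of $\ol(2k)$ with the constant vector $b(e_\Gamma)$. By (T1), the curves $\Gamma$ cover an open set of $Z'$, and the points $[e_\Gamma]$ cover an open set of $P(E)$. Hence the points $[b(e_\Gamma)]$, with $b(e_\Gamma)\neq0$, form a Zariski dense subset of both ${\rm Im}\,B$ and ${\rm Im}\,b$.
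\end{proof}

\begin{prop} \label{prop:selfmap}
If there exists a rational twistorial map from $Z$ to itself which has a zero, then $M=\Hq P^n$.
\end{prop}
\begin{proof}
Let $B$ be such a map, let $Z_0$ be its zero set and let $Y={\rm Im}\,B$. By applying Lemma \ref{lem:blowup} repeatedly, we obtain a rational twistorial map $b$ without zeros from $\C P^{2r+1}$, for some $r\geq0$, whose image is $Y$. This is a holomorphic map $b:\C P^{2r+1}\to Z$ with $b^*L=\ol(2)$. In particular, $b$ is finite.

The natural morphism $b^*(J^1L)\to J^1(b^*L)$ is surjective exactly where $b$ is an immersion, and therefore it is generically surjective. By Proposition \ref{prop:selfdual}(i), its exterior power of order $2r+2$ is a section of a bundle which is trivial on the twistor lines. By Lemma \ref{lem:nowhere} (or directly, if $r=0$), $b$ is an immersion everywhere.

It follows that all the local branches of $Y$ are smooth. So the normalization $Y^\nu$ is smooth, and $b$ induces an unramified covering $\C P^{2r+1}\to Y^\nu$. The degree of this covering divides $\chi(\C P^{2r+1},\ol)=1$, whence $Y^\nu=\C P^{2r+1}$.

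The dominant morphism $B:Z\setminus Z_0\to Y$ lifts to $Y^\nu$. Therefore $L^k=\Lambda^{2k}$ on $Z\setminus Z_0$, where $\Lambda$ is the pull-back of $\ol_{\C P^{2r+1}}(1)$. Now, $Z_0\neq Z$ is a union of twistor lines, so it contains no divisor, by Lemma \ref{lem:Fano}(ii). Thus $\Lambda$ and the isomorphism $L^k=\Lambda^{2k}$ extend to $Z$. As $\Pic Z$ is torsion free, $L=\Lambda^2$ and $K_Z^*=\Lambda^{2n+2}$.

By the Kobayashi--Ochiai theorem \cite{KO}, $Z=\C P^{2n+1}$ and $\Lambda=\ol(1)$. The involution $\sigma$ has no fixed points, so it is induced by a quaternionic structure on $\C^{2n+2}$. The twistor lines have degree one, so they are the $\sigma$-invariant lines. By (T3), $M=\Hq P^n$.
\end{proof}

We denote by $\Aut(M)$ the group of quaternionic diffeomorphisms of $M$. In dimension four, the following result is a case of the theorem of Lelong-Ferrand and Obata \cite{Fer}, \cite{Oba}. For positive quaternionic-K\"ahler manifolds, it follows from \cite{LeB}.

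\begin{thm} \label{thm:compact}
Let $M$ be a compact quaternionic manifold whose twistor space $Z$ is K\"ahler. Then either $M=\Hq P^n$ or $\Aut(M)$ is compact. In both cases, the Lie algebra of $\Aut(M)$ is a real form of $H^0(Z,TZ)$.
\end{thm}
\begin{proof}
Every automorphism of $Z$ preserves $K_Z$, and hence $L$. By (T3), $\Aut(M)$ is therefore the group of real projective transformations of $P(W)$ which preserve $Z$ and permute the twistor lines. It is a closed subgroup of ${\rm PGL}(W_\R)$, because $M$ is compact. By (T1), the flow of a holomorphic vector field which commutes with $\sigma$ permutes the twistor lines. This proves the last assertion.

If $\Aut(M)$ is not compact then some sequence of its elements, represented by real matrices of norm one, converges to a noninvertible $B\neq0$. These matrices preserve the closed cone $\Pa$, so $B\circ\gamma\in\Pa$ for all $\gamma\in\Pa$. Thus $B\in{\rm End}(W)=H^0(Z,L^k)\otimes W$ is a rational twistorial map from $Z$ to itself.

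If $B$ had no zero on $Z$, it would define a finite, hence surjective, morphism $Z\to Z$. This is impossible, as $Z$ spans $W$ and $B$ is not surjective. Now apply Proposition \ref{prop:selfmap}.
\end{proof}

\section{The cohomology of the jet bundle} \label{section:3}

We say that $L$ is \emph{immersive} if the $1$-jets of its global sections generate $J^1L$. Equivalently, these sections define an immersion $\varphi:Z\to P(W)$, where, from now on, $W=H^0(Z,L)^*$. If $M$ is compact, this implies that $Z$ is K\"ahler.

\begin{thm} \label{thm:jets}
If $M$ is compact and $L$ is immersive then
$$\sum_{q>0}\dim H^q(Z,J^1L)\leq1\;.$$
\end{thm}

We shall use the following results, in which $f:X\to Y$ is a surjective morphism of projective varieties and $X$ is smooth.

(K1) The sheaves $R^qf_*K_X$ are torsion free, and their twists by an ample line bundle have no higher cohomology \cite[Theorem 2.1]{Kol86}.

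(K2) If $Y$ is smooth, $f$ has connected fibres and $m=\dim X-\dim Y$, then $R^mf_*K_X=K_Y$ \cite[Proposition 7.6]{Kol86}.

(FH) An immersion of $X$ in a projective space of dimension less than $2\dim X$ is an embedding. If $X$ is embedded in a projective space and its tangent variety has dimension less than $2\dim X$, then its tangent and secant varieties coincide (\cite{FH}; see \cite[\S3.4]{Laz}).

Put $d=2n+1$. The bundle $\widehat T=(J^1L)^*$ is the subbundle of $Z\times W$ formed by the affine tangent spaces of $\varphi$. Let $\rho:P=P(\widehat T)\to Z$ be its projectivisation, let $f:P\to P(W)$ be the natural map, and put $\xi=f^*\ol(1)$. The image $\Sigma$ of $f$ is the tangent variety. We denote $m=2d-\dim\Sigma$.

By \eqref{e:jets}, we have
\begin{equation} \label{e:det}
\det J^1L=K_Z\otimes L^{2n+2}=L^{n+1}=K_Z^*\;.
\end{equation}
Hence $K_P=\xi^{-d-1}$, that is, $\xi=K_P\otimes\xi^{d+2}$. Thus (K1) gives
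\begin{equation} \label{e:Kollar}
H^q(Z,J^1L)=H^q(P,\xi)=H^0\bigl(\Sigma,R^qf_*K_P\otimes\ol(d+2)\bigr)\;.
\end{equation}
The general fibre $F$ of $f$ is smooth of dimension $m$, and $K_F$ is trivial. By torsion freeness, the space \eqref{e:Kollar} is zero whenever $H^q(F,\ol)=0$.

If $m=0$ this proves the theorem; this case is a form of Griffiths' vanishing theorem \cite{Gri}. For $m\geq1$, the theorem follows from the next two lemmas.

\begin{lem} \label{lem:fibres}
If $m\geq1$ then $H^q(F,\ol)=0$ for $0<q<m$.
\end{lem}
\begin{proof}
We have $\dim\Sigma\leq2d-1$. By projecting, if necessary, from a linear subspace disjoint from $\Sigma$, we obtain an immersion of $Z$ in a projective space of dimension at most $2d-1$. By (FH), $\varphi$ is an embedding and $\Sigma$ is the secant variety of $Z$. Also, $\Sigma\neq Z$, because $Z$ is not a linear subspace, by \eqref{e:det}.

Let $X$ be the blow-up of $Z\times Z$ along the diagonal, with exceptional divisor $\Delta$, and let $L_1$, $L_2$ be the two pull-backs of $L$ to $X$. Each point of $X$ determines a secant or tangent line. These lines form a subbundle $S\subseteq X\times W$ of rank two which contains $L_1^*$ and $L_2^*$. We have
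$$\det S=L_1^*\otimes L_2^*\otimes\ol(\Delta)\;,\qquad K_X=(L_1\otimes L_2)^{-n-1}\otimes\ol(2n\Delta)\;.$$

Let $p\in\Sigma\setminus Z$ be a general point and let $X_p\subseteq X$ be the fibre over $p$ of the surjective map $P(S)\to\Sigma$. Then $X_p$ is smooth, possibly disconnected, of dimension $m+1$, and has trivial normal bundle in $P(S)$. The natural map $P(S|_\Delta)\to P$ is an isomorphism over the complement of the section $P(L^*)$. Hence the divisor cut by $\Delta$ on $X_p$ is isomorphic to $F=f^{-1}(p)$.

Over $X_p$, the point $p$ defines a trivial line subbundle of $S$. As $p\notin Z$, this subbundle is complementary to both $L_1^*$ and $L_2^*$. So $\det S=L_1^*=L_2^*$ on $X_p$, and therefore
$$\ol(F)=L_1=L_2\quad\text{on }X_p\;.$$
This bundle is ample. Indeed, the first projection $X_p\to Z$ is finite, because a line through $p$ meets $Z$ in finitely many points. Furthermore, the tautological bundle of $P(S)$ is trivial on $X_p$, whence
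$$K_{X_p}=(K_X\otimes\det S^*)|_{X_p}=L_1^{-2(n+1)+2n+1}=\ol(-F)\;.$$
Thus each component of $X_p$ is a Fano manifold. By Kodaira vanishing, $H^q(X_p,\ol)=0$ for $q>0$, and $H^{q+1}(X_p,\ol(-F))=0$ for $q<m$. The assertion follows from the sequence $0\to\ol(-F)\to\ol\to\ol_F\to0$.
\end{proof}

\begin{lem} \label{lem:top}
If $m\geq1$ then $\dim H^m(Z,J^1L)\leq1$.
\end{lem}
\begin{proof}
Let $P\to\Sigma'\to\Sigma$ be the Stein factorization of $f$. Choose smooth projective birational models $\widetilde\Sigma\to\Sigma'$ and $\widetilde P\to P$ such that $f$ induces a morphism $\widetilde P\to\widetilde\Sigma$; this morphism has connected fibres. Let $\eta$ be the pull-back of $\ol(1)$ to $\widetilde\Sigma$. By (K2), the Leray spectral sequence gives a map
$$H^m(P,K_P\otimes\xi^{d+2})=H^m(\widetilde P,K_{\widetilde P}\otimes\eta^{d+2})\longrightarrow H^0(\widetilde\Sigma,K_{\widetilde\Sigma}\otimes\eta^{d+2})\;.$$
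This map is injective. Indeed, an element of its kernel corresponds, by \eqref{e:Kollar}, to a section of a torsion free sheaf on $\Sigma$ which vanishes on the dense open set over which $\widetilde\Sigma\to\Sigma$ is finite. So it is enough to show that $K_{\widetilde\Sigma}\otimes\eta^{d+2}$ does not have two linearly independent sections.

The lines contained in the fibres of $\rho$ form an irreducible family. Its general member induces a rational curve $\ell$ in $\widetilde\Sigma$ with $\eta\cdot\ell=1$, and these curves cover a dense subset of $\widetilde\Sigma$. We claim that
\begin{equation} \label{e:degree}
-K_{\widetilde\Sigma}\cdot\ell\geq d+2\;.
\end{equation}
Let $y\in\widetilde\Sigma$ be a very general point and let $F'\subseteq P$ be the corresponding connected component of a fibre of $f$. The lines of the family which meet $F'$ form an irreducible subfamily and induce curves through $y$. Their images in $\Sigma$ fill out the union of the $d$-dimensional spaces $P(\widehat T_z)$, $z\in\rho(F')$. Now, $\dim\rho(F')=m\geq1$, and the Gauss map $z\mapsto\widehat T_z$ is finite, since the bundle \eqref{e:det} is ample. So this union has dimension at least $d+1$, and the curves $\ell$ through $y$ depend on at least $d$ parameters. On the other hand, every rational curve through $y$ is free \cite[II.3.11]{Kol96}. Hence the deformations of $\ell$ through $y$ depend on $-K_{\widetilde\Sigma}\cdot\ell-2$ parameters. This proves \eqref{e:degree}.

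Suppose that there are two linearly independent sections, and let $u$ be their quotient. By \eqref{e:degree}, $K_{\widetilde\Sigma}\otimes\eta^{d+2}$ has nonpositive degree on $\ell$, so $u$ is constant on the general curve $\ell$. Thus $u$, considered as a rational function on $P$, is constant on the general fibre of $\rho$. It therefore comes from a nonconstant rational function on $Z$. Let $D\subseteq Z$ be a prime divisor on which the latter vanishes.

As $u$ is the pull-back of a nonzero rational function on $\Sigma'$, the divisor $\rho^{-1}(D)$ does not dominate $\Sigma$. By conjugation, neither does $\rho^{-1}(\sigma(D))$. Hence, for a general fibre $F$ of $f$, the positive dimensional variety $\rho(F)$ is disjoint from $D+\sigma(D)$. This contradicts Lemma \ref{lem:Fano}(ii).
\end{proof}

\section{The classification and further results} \label{section:4}

We can now prove the main result.

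\begin{thm} \label{thm:main}
Let $M$ be a compact quaternionic manifold, with twistor space $Z$ and fundamental line bundle $L$. Then the following assertions are equivalent:

\quad{\rm (i)} $M$ is a Wolf space.

\quad{\rm (ii)} $L$ is very ample.

\quad{\rm (iii)} There exists a holomorphic immersion of $Z$ in a complex projective space for which the twistor lines have degree at most two.

\quad{\rm (iv)} $L$ is immersive.
\end{thm}

The use of the index theorem to produce vector fields on twistor spaces goes back to \cite{Hit} and \cite{Sal82}. Here we need it in the following form.

\begin{lem} \label{lem:module}
Suppose that $M$ is compact, $M\neq\Hq P^n$ and $L$ is immersive. Let $G$ be the identity component of $\Aut(M)$ and let $\g=H^0(Z,TZ)$. Then the $G$-module $W=H^0(Z,L)^*$ is the direct sum of a trivial module and of a nonempty set of distinct simple ideals of $\g$.
\end{lem}
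\begin{proof}
By Theorem \ref{thm:compact}, $G$ is compact and $\g$ is the complexification of its Lie algebra. Let $F$ be a holomorphic $G$-vector bundle on $Z$. The virtual module $\sum(-1)^qH^q(Z,F)$ is the equivariant index of a Dolbeault operator, whose symbol depends only on the underlying smooth $G$-vector bundle. Hence so does the index \cite{AS}. By Proposition \ref{prop:selfdual}(ii), it is the same for $A$ and $J^1L$.

As $Z$ is Fano, $H^q(Z,\ol)=0$ for $q>0$. Also, $TZ=\Lambda^{2n}T^*Z\otimes K_Z^*$, so $H^q(Z,TZ)=0$ for $q\geq2$, by the Akizuki--Nakano vanishing theorem. Thus, by \eqref{e:jets}, we have an isomorphism of $G$-modules
\begin{equation} \label{e:index}
\C\oplus\g\oplus H^{\rm odd}(Z,J^1L)=H^1(Z,TZ)\oplus H^{\rm even}(Z,J^1L)\;.
\end{equation}
The right hand side contains $H^0(Z,L)$, through the map which takes a section to its $1$-jet. This module is real, so it is isomorphic to its dual $W$. By Theorem \ref{thm:jets}, $W$ is therefore a submodule of $\C\oplus\g\oplus U$, where $\dim U\leq1$.

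No nontrivial character $\chi$ of $G$ occurs in $W$. Otherwise $\chi^{-1}$ would occur as well, and $\chi^{-1}\neq\chi$ because $G$ is connected. But neither of them occurs in $\C\oplus\g$, and at most one occurs in $U$. Hence $W$ is the sum of a trivial module and of distinct simple ideals of $\g$.

If no ideal occurred then $G$ would preserve the finite fibres of $\varphi$, and so $G$ would be trivial. Then $\g=0$ and $\dim W\leq2$, which is impossible since $Z$ is immersed in $P(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Example \ref{exm:Wolf} gives (i)$\Longrightarrow$(ii), and (ii)$\Longrightarrow$(iii) is clear.

Suppose that (iii) holds, and let $L'$ be the pull-back of the hyperplane bundle. Then $Z$ is K\"ahler, hence Fano. If $b_2(M)=0$ then $\Pic Z=\mathbb{Z}$. So $L$ is equal to $L'$ or to $L'^{\,2}$, and is immersive. If $b_2(M)\neq0$ then $M={\rm Gr}_2(n+2,\C)$, by \cite{Hit} for $n=1$ and by \cite[Theorem 2.2]{Pan} for $n\geq2$. This is a Wolf space, so (iv) holds again.

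It remains to prove (iv)$\Longrightarrow$(i). We may suppose $M\neq\Hq P^n$, and we keep the notation of Lemma \ref{lem:module}. Let $T\subseteq G$ be a maximal torus. The nonzero weights of $W$ are roots of $\g$ and have multiplicity one. Let $\s$ be a simple ideal which occurs in $W$ and let $\theta$ be its highest root.

The variety $\varphi(Z)$ spans $W$ and is invariant under the complexification of $G$. Take a point of $\varphi(Z)$ whose component along $e_\theta$ is nonzero. Its limit under a dominant regular one-parameter subgroup of the factor corresponding to $\s$ is $[e_\theta]$. Hence
\begin{equation} \label{e:contains}
Z_\s\subseteq\varphi(Z)\;,
\end{equation}
where $Z_\s$ is the orbit of $[e_\theta]$.

Let $z\in\varphi^{-1}([e_\theta])$. As this fibre is finite, $T$ fixes $z$. The affine tangent space $\widehat T_z\subseteq W$ is a $T$-module of dimension $2n+2$ which contains $L_z^*=\C\,e_\theta$. By Proposition \ref{prop:selfdual}(ii), we have $\widehat T_z=\widehat T_z^{\,*}\otimes L_z^*$ as $T$-modules. So the weights of $\widehat T_z$, counted with multiplicities, are invariant under $\beta\mapsto\theta-\beta$. (For contact manifolds, this symmetry is used in \cite{BW}.)

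In particular, $0$ has the same multiplicity as $\theta$, namely one. Any other weight $\beta$ has multiplicity one and is such that both $\beta$ and $\theta-\beta$ are roots. Then both are roots of $\s$, and $\beta$ is a weight of $[\s,e_\theta]$. So are $\theta$ and $0$. Now, $[\s,e_\theta]$ is the affine tangent space of $Z_\s$ at $[e_\theta]$. Therefore
$$2n+2=\dim\widehat T_z\leq\dim\,[\s,e_\theta]=\dim Z_\s+1\;.$$
Together with \eqref{e:contains}, this gives $\varphi(Z)=Z_\s$ and $W=\s$. Then $\varphi$ is an unramified covering of the simply-connected manifold $Z_\s$, hence an isomorphism. Also, $G$ acts on $\s$ as the compact form of the adjoint group, so it is transitive on $Z$.

Finally, we identify the twistor line $C$ through $z$, which is a smooth conic. The conjugation of $W$ commutes with $T$, so $C$ contains $\sigma(z)=[e_{-\theta}]$. The torus acts on $T_zC=L_z$ with weight $-\theta$. So the affine tangent space of $C$ at $z$ is a submodule of $[\s,e_\theta]$ with weights $\theta$ and $0$, and it is spanned by $e_\theta$ and $h_\theta$. Hence $C$ lies in the plane $P(\mathfrak{sl}_2(\theta))$. As the points of $Z_\s$ are nilpotent, $C$ is the conic of Example \ref{exm:Wolf}. By transitivity, the twistor lines of $M$ are exactly those of the Wolf space of $\s$, and (T3) completes the proof.
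\end{proof}

The following consequence determines which manifolds are twistor spaces among, for example, the smooth complete intersections and the smooth linear sections of Grassmannians to which the Lefschetz theorem applies.

\begin{cor}
Let $Y$ be a projective manifold, $\dim Y\geq3$, whose Picard group is generated by a very ample line bundle. Then $Y$ is the twistor space of a quaternionic manifold $M$ if and only if it is isomorphic to an adjoint variety. In that case, $M$ is a Wolf space.
\end{cor}
\begin{proof}
If $Y$ is a twistor space then $L$ is a positive power of the very ample generator, so Theorem \ref{thm:main} applies. The converse is Example \ref{exm:Wolf}.
\end{proof}

\begin{rem}
1) In Theorem \ref{thm:main}(iv), the immersion cannot be replaced by a morphism which is only birational onto its image. For Poon's metrics on the connected sum of two complex projective planes \cite{Poo}, the sections of $L$ map $Z$ onto an intersection of two quadrics in $\C P^5$, contracting just four curves.

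2) By Lemma \ref{lem:Fano} and Theorem \ref{thm:main}, Hitchin's theorem extends to dimension $4n$ if and only if, for twistor spaces of that dimension, $L$ is immersive whenever it is ample. Theorem \ref{thm:compact} and relation \eqref{e:index} hold for every compact K\"ahler twistor space, with $G$ a maximal compact connected subgroup of $\Aut(M)$. The step which we cannot carry out for a merely ample $L$ is to produce sections of $J^1L$ and to bound its odd cohomology.
\end{rem}

\end{document}
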